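# Finitely Many Distance Kernel Eigenfunctions Determine a Generic Riemannian Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance kernel embedding of Maria, Oudot and Solomon maps a metric measure space to $\mathbb C^k$ using the leading eigenfunctions of its distance kernel. Its image, and the topological transforms computed from it, were known to determine the space up to a truncation error. We prove that for generic Riemannian manifolds there is no such error. On every closed manifold of dimension at least two, an open dense set of metrics has the following property: for a finite $k$, the image of the embedding, as a bare subset of $\mathbb C^k$, determines the metric up to isometry among all manifolds with given bounds on their geometry. The inverse is Hölder continuous, with an exponent that approaches one as more derivatives of curvature are bounded. For these metrics the persistence and Euler kernel transforms are injective at a finite dimension, without any definability hypothesis.

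## 1. Introduction

The Persistent Homology Transform (PHT) and the Euler Characteristic Transform (ECT) are valued because they lose no information about a shape in Euclidean space. To obtain transforms that depend only on intrinsic geometry, Maria, Oudot and Solomon [MOS] first map a space $X$ to $\mathbb C^k$ and then apply the PHT or ECT. Their map, the *distance kernel embedding*, is
$$\Phi_k=(\alpha_1,\dots,\alpha_k),\qquad \alpha_i=\sqrt{\lambda_i}\,\phi_i .$$
Here the $\phi_i$ are real orthonormal eigenfunctions of
$$Df(x)=\int_X d(x,y)f(y)\,d\mu(y),$$
with nonzero eigenvalues ordered so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$.

The main question about this construction is whether it too loses no information. For finite $k$, the answer in [MOS] is approximate. The Gromov–Hausdorff distance between two spaces with the same image is bounded by the uniform errors of the truncated expansions $d(x,y)\approx\sum_{i\le k}\alpha_i(x)\alpha_i(y)$. For general spaces some error is unavoidable (Remark 6.4).

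The goal of this paper is to remove the error for Riemannian manifolds. The truncated expansion of a Riemannian distance is never exact. Nevertheless, for a generic metric and large $k$, the first $k$ terms determine all the others.

### 1.1. Prior Work

The PHT and ECT were introduced in [TMB], and were proved injective on compact definable sets in [CMT] and [GLM]. An intrinsic transform for metric graphs was defined in [DSW] and shown to be generically injective in [OS]. The paper [MOS] proves an injectivity result for $k=\infty$ and the coarse result above for finite $k$. For its transforms it assumes that $\Phi_k(X)$ is definable. It leaves open whether some finite $k$ makes $\Phi_k$ one-to-one, and whether the definability hypothesis is satisfied.

For the Laplacian, the full eigenfunction embedding separates isometry classes [BBG], and finitely many eigenfunctions embed a manifold [Ba]. The eigenvalue equation is local in that case, and can be solved pointwise for the metric [AKKLT, §4]. The equation $D\phi=\lambda\phi$ is nonlocal, and depends on the metric through all minimizing geodesics. The related theory of infinite multidimensional scaling is developed in [ABK], [KST] and [LM]. Infinite-dimensional representations by differences of distance functions determine a manifold [LS], [Iv].

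Our overall scheme of linearization, ellipticity, gauge fixing and interpolation comes from boundary rigidity [CDS], [SU]. Those works exclude conjugate points, whereas we must integrate up to an arbitrary cut locus. For a fixed base point, the cut time is Lipschitz [IT], [LN]. See [CR] and [FGR] for semiconcavity of the conjugate time and for dependence on the base point. We prove the uniform statement that we need in Section 2. The passage from sets to transforms rests on Fu's uniqueness theorem for normal cycles [Fu].

### 1.2. Results

Manifolds are closed and connected, have dimension $n\ge2$, and carry their volume measure. Signs, ties and bases of multiple eigenspaces may be chosen arbitrarily, and all statements hold for every choice. Fix an integer $m\ge6$ and $\Lambda>0$. Let $\mathcal M=\mathcal M(n,m,\Lambda)$ be the class of smooth Riemannian $n$-manifolds with
$$|\nabla^j\mathrm{Rm}|\le\Lambda\quad(0\le j\le m),\qquad \operatorname{diam}\le\Lambda,\qquad \operatorname{vol}\ge1/\Lambda .$$
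Every manifold lies in such a class. We write $d_H$ for the Hausdorff distance in $\mathbb C^k$.

Section 3 answers the embedding question for all manifolds.

**Main Result 1.1** (Theorem 3.1). *For all $k$ larger than a constant depending only on $\mathcal M$, the map $\Phi_k$ is a $C^{1,1}$ embedding of every $X\in\mathcal M$.*

In Section 4 we linearize the eigenvalue equation and define *nondegenerate* metrics. Round spheres are examples. Section 5 shows that the condition is generic.

**Main Result 1.2** (Theorem 5.1). *On every closed manifold, the nondegenerate metrics are open and dense in the $C^\infty$ topology.*

Section 6 contains the central result. Its bound has no additive term, and the dimension $k$ need not grow as the precision increases.

**Main Result 1.3** (Theorem 6.1). *Let $M$ be nondegenerate and put $\nu=m/(m+1+n/2)$. There are $k_0$, $\delta>0$ and $C$ such that*
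$$d_{GH}(X,Y)\le C\,d_H\big(\Phi_k(X),\Phi_k(Y)\big)^{\nu}$$
*for all $k\ge k_0$ and all $X,Y\in\mathcal M$ with $d_{GH}(X,M)\le\delta$. In particular, $\Phi_k(X)=\Phi_k(Y)$ implies that $X$ and $Y$ are isometric.*

The manifold $Y$ is not assumed to be generic, close to $X$, or diffeomorphic to $X$. Section 7 draws the consequence for topological transforms.

**Main Result 1.4** (Theorem 7.1). *Let $M\in\mathcal M$ be nondegenerate. For all large $k$, each of the four kernel transforms of [MOS] determines $M$ up to isometry in $\mathcal M$.*

## 2. The Cut Time

In Sections 2–4, metrics need only be of class $C^6$ unless stated otherwise, and $g_j\to g$ means convergence in $C^6$. The letters $C$ and $\kappa$ denote positive constants that are uniform in a small $C^6$ neighborhood of a given metric. Unit tangent bundles of nearby metrics are identified by rescaling. The norm $\|\cdot\|_{\rm Lip}$ includes the supremum norm.

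For $v\in S_xM$, let $\gamma_v$ be the geodesic with initial vector $v$, and let $c(v)=c_g(v)$ be its cut time. In polar coordinates about $x$ we have $d\mu=J(v,s)\,ds\,dv$. A pair $(x,y)$ is *regular* if $y=\gamma_v(s)$ with $0<s<c(v)$. Regular pairs form an open symmetric set, and $(x,y)$ is regular for each $x$ and almost every $y$.

**Lemma 2.1.** *Let $\epsilon>0$ be at most a small constant.*

1. *If two geodesic segments of length at least $\epsilon$ are joined with turning angle $\vartheta$, the resulting path can be shortened by $\kappa\epsilon\vartheta^2$.*
2. *Let $v\in S_xM$, $\epsilon\le s\le c(v)-\epsilon$ and $d(x,z)\le\rho\le\epsilon/2$. Every minimizing geodesic from $z$ to $\gamma_v(s)$ has initial vector within $C\sqrt{\rho/\epsilon}$ of $v$.*

*Proof.* The first statement is Toponogov's comparison for the hinge with legs of length $\epsilon$. For the second, let the geodesic meet $\gamma_v$ at angle $\vartheta$, and continue along $\gamma_v$ for time $\epsilon$. This path is longer than the distance between its ends by at most $2\rho$. Thus $\epsilon\vartheta^2\le C\rho$, and we conclude by running the geodesic flow backwards. ∎

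**Proposition 2.2.** *The function $c_g(v)$ is Lipschitz in $(g,v)\in C^6\times SM$. It is semiconcave on $SM$, uniformly in $g$.*

*Proof.* The cut time is continuous in $(g,v)$, by the usual argument. We may therefore work with parameters $p=(g,v,s)$ near a fixed $p_*=(g_*,v_*,c_{g_*}(v_*))$.

Take $\rho_0$ with $2\rho_0$ below the injectivity radius, and an integer $\ell$ with $s^2/\ell<\rho_0^2/2$. Put $e_g=\beta(d_g^2)$, where $\beta$ is smooth and nondecreasing, equals the identity on $[0,\rho_0^2]$, and is constant on $[4\rho_0^2,\infty)$. Let $z_i(p)=\gamma_v(is/\ell)$ and $y_i=z_i(p_*)$ for $0\le i\le\ell$. Choose diffeomorphisms $\Theta_i^p$ near the identity that send $y_i$ to $z_i(p)$ and depend smoothly on $z_i(p)$. For $\tau\in M^{\ell+1}$ with $\tau_0=y_0$ and $\tau_\ell=y_\ell$, set
$$U(p,\tau)=\sum_{i=1}^{\ell}e_g(\Theta^p_{i-1}\tau_{i-1},\Theta^p_i\tau_i)-\frac{s^2}{\ell},\qquad q(p)=\inf_{\tau\ne y}\frac{U(p,\tau)}{|\tau-y|^2},$$
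where $|\tau-y|$ is a fixed product distance.

For every $p$, the function $U(p,\cdot)$ and its differential vanish at $y$. The same is then true of its differences and derivatives in $p$. By Taylor's formula, the quotients above are Lipschitz in $p$ and bounded in $C^2$ as functions of $(v,s)$, uniformly in $\tau$. Hence $q$ is Lipschitz in $p$ and semiconcave in $(v,s)$.

The minimum of $U(p,\cdot)$ is $(d(z_0,z_\ell)^2-s^2)/\ell$. So $q\ge0$ exactly when $s\le c_g(v)$, and $q=0$ at $s=c_g(v)$. We claim that
$$q(g,v,s)\ge\kappa\,(c_g(v)-s)\qquad\text{for } s\le c_g(v). \tag{2.1}$$
Let $\epsilon=c_g(v)-s>0$, which is small, and let $\eta=U(p,\tau)$. We may assume that $\eta$ is small too. The points $\Theta_i^p\tau_i$ are then the vertices of a broken geodesic with legs $l_i<\rho_0$ and length $L\ge s$. We have
$$\eta=\frac{L^2-s^2}{\ell}+\sum_i(l_i-L/\ell)^2 .$$
Thus $L-s\le C\eta$ and $|l_i-s/\ell|\le C\sqrt\eta$. By Lemma 2.1(1), the interior turning angles are at most $C\sqrt\eta$. Now append $\gamma_v|_{[s,s+\epsilon]}$. Since $\gamma_v$ minimizes up to time $s+\epsilon$, the new turning angle is at most $C\sqrt{\eta/\epsilon}$. Following the geodesic flow backwards from $z_\ell$ gives $|\tau-y|\le C\sqrt{\eta/\epsilon}$. This proves (2.1).

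Suppose that $c'=c_{g'}(v')<c_g(v)$. Then
$$\kappa(c_g(v)-c')\le q(g,v,c')-q(g',v',c')\le C(\|g-g'\|_{C^6}+|v-v'|),$$
which is the Lipschitz bound. Finally, let $(a,b)$ be a supergradient of $q(g,\cdot,\cdot)$ at $(v_1,c(v_1))$. By (2.1), $b\le-\kappa$. The supergradient inequality at $(v,c(v))$ gives
$$c(v)\le c(v_1)+|b|^{-1}a\cdot(v-v_1)+C|v-v_1|^2 .\qquad∎$$

For a function $f$ on $M$, define
$$W_f(v,s)=\int_s^{c(v)}f(\gamma_v(t))J(v,t)\,dt\quad(0\le s\le c(v)),\qquad W_f(v)=W_f(v,0),$$
and put $W_f(v,s)=0$ for $s>c(v)$. Proposition 2.2 has the following immediate consequence.

**Corollary 2.3.** *We have $|W_f|\le C\|f\|_\infty$, and $W_f$ is Lipschitz in $(g,v,s)$ with constant $C\|f\|_{\rm Lip}$.*

## 3. The Distance Kernel Embedding

**Theorem 3.1.** *There is $k_*$, depending only on $\mathcal M$, such that $\Phi_k$ is a $C^{1,1}$ embedding for all $X\in\mathcal M$ and $k\ge k_*$. The same holds for any single $C^6$ metric, with $k_*$ depending on that metric.*

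We use Cheeger–Gromov compactness [Pe] in the following form. Every sequence in $\mathcal M$ has a subsequence whose metrics, pulled back to a fixed manifold, converge in $C^{m+1}$.

Let $P_k$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_k$, and let $R_k=D(1-P_k)$. The kernel of $R_k$ is $d-G_k$, where
$$G_k(x,y)=\sum_{i\le k}\alpha_i(x)\alpha_i(y).$$

**Lemma 3.2.**

1. *The map $\iota_g:x\mapsto d_g(x,\cdot)$ is a $C^1$ embedding of $M$ in $L^2(M)$, and it depends continuously on $g$ in the $C^1$ topology. Hence $D:L^2\to C^1$ is compact and norm continuous in $g$.*
2. *We have $\|Df\|_{C^{1,1}}\le C\|f\|_{\rm Lip}$. Each $\alpha_i$ is $C^{1,1}$, and $D$ has infinite rank.*
3. *If $g_j\to g$ and $k_j\to\infty$, the operators $R_{k_j}$ of $g_j$ tend to zero in norm from $L^2$ to $C^1$.*
4. *If $g_j\to g$, then along a subsequence each coordinate $\alpha_i$ of $g_j$ is bounded in $C^{1,1}$ and converges in $C^1$. The limits are the coordinates for a choice of eigenfunctions of $g$.*

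*Proof.* (1) The function $d(\cdot,y)$ is 1-Lipschitz. At a regular pair its gradient is $-v$, which varies continuously with $(g,x)$. Dominated convergence gives differentiability into $L^2$, and continuity of the derivative in $(g,x)$. For $w\in T_xM\setminus0$,
$$\|d\iota(w)\|^2=\int_{S_xM}\langle w,v\rangle^2W_1(v)\,dv>0 .$$
Injectivity is clear. Compactness of $D$ follows from the Arzelà–Ascoli theorem.

(2) We have $\nabla Df(x)=-\int_{S_xM}v\,W_f(v)\,dv$, so Corollary 2.3 gives the estimate. It applies to $\phi_i=\lambda_i^{-2}D^2\phi_i$. If $D$ had finite rank, $d$ would equal some $G_k$ and be $C^1$ at the diagonal, which is false.

(3) Let $f_j$ be bounded in $L^2$. By (1), the functions $R_{k_j}f_j$ are precompact in $C^1$. Their $L^2$ norms are at most $C|\lambda_{k_j}|\le Ck_j^{-1/2}$, because the Hilbert–Schmidt norms of the operators are bounded.

(4) Each $|\lambda_i|$ is continuous in $g$ and nonzero. Apply (1), (2) and a diagonal argument. The limits of the $\phi_i$ are orthonormal eigenfunctions whose eigenvalues have the correct moduli. ∎

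*Proof of Theorem 3.1.* Suppose not. Then $\Phi_{k_j}$ fails to embed $(M,g_j)$ for some $g_j\to g$ and $k_j\to\infty$. Since $R_kf(x)=\langle(1-P_k)\iota(x),f\rangle$, Lemma 3.2 shows that $P_{k_j}\iota_{g_j}\to\iota_g$ in $C^1$. Embeddings of a closed manifold form a $C^1$-open set, so $P_{k_j}\iota_{g_j}$ is eventually an embedding. But $P_k\iota(x)=\sum_{i\le k}\alpha_i(x)\alpha_i$ is a linear function of $\Phi_k(x)$, a contradiction. ∎

## 4. The Linearized Problem

Let $h$ be a symmetric 2-tensor field. At a regular pair $(x,\gamma_v(t))$, the derivative of $d_g$ in the direction $h$ is
$$Ih(x,\gamma_v(t))=\frac12\int_0^t h(\dot\gamma_v,\dot\gamma_v)\,ds .$$
By Liouville's theorem, $I$ is bounded from $L^2(M)$ to $L^2(M\times M)$. It is injective, as one sees by differentiating in $t$. For a function $f$, put
$$T_fh(x)=\int_M Ih(x,y)f(y)\,d\mu(y)=\frac12\int_{S_xM}\int_0^\infty h(\dot\gamma_v(s),\dot\gamma_v(s))\,W_f(v,s)\,ds\,dv. \tag{4.1}$$

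Let $g_t=g+th$ with $h\in C^6$. The function $t\mapsto d_{g_t}(x,y)$ is Lipschitz. By Fubini's theorem, for almost every $y$ the pair $(x,y)$ is regular for almost every $t$. Hence
$$\int(d_{g_1}-d_g)(\cdot,y)f(y)\,d\mu_g(y)=\int_0^1T^{g_t}_{f_t}h\,dt,\qquad f_t=f\,\frac{d\mu_g}{d\mu_{g_t}} . \tag{4.2}$$

Let $\Sigma$ be the compact manifold of triples $\omega=(x,\xi,H)$, where $\xi\in T_x^*M$ and $H$ is a complex symmetric 2-tensor at $x$, both of unit norm for a background metric. For Lipschitz $f$, define
$$A_{g,\omega}(f)=\int_{S_xM}\frac{H(v,v)}{\xi(v)+i0}\,W_f(v)\,dv,\qquad \sigma_f(x,\xi)H=\frac i2A_{g,\omega}(f).$$
Here $1/(t+i0)=\mathrm{p.v.}\,1/t-i\pi\delta_0$.

### 4.1. Mapping Properties

**Proposition 4.1.** *Let $f\in C^{1,1}$.*

1. *$T_f$ is bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$.*
2. *For every $\eta>0$ there is a classical pseudodifferential operator $P$ of order $-1$ whose principal symbol is within $\eta$ of $\sigma_f$ on unit covectors, and such that $T_f-P$ has essential norm at most $\eta$ for both pairs of spaces.*
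3. *If $g_j\to g$, and $f_j\to f$ uniformly with bounded $C^{1,1}$ norms, then $T^{g_j}_{f_j}\to T^g_f$ in norm from $H^{-1}$ to $L^2$.*

*Proof.* Constants may depend on $\|f\|_{C^{1,1}}$. At a regular pair $(x,z)$ with $z=\gamma_v(s)$, the kernel of $T_f$ is
$$K(x,z)=\frac{W_f(v,s)}{2J(v,s)}\,\dot\gamma_v(s)\otimes\dot\gamma_v(s).$$

*Step 1: away from the diagonal.* Let $s\ge\delta$, and allow constants to depend on $\delta$. Write $c=c(v)$. Let $\mathcal J(s)$ be the matrix of normal Jacobi fields with $\mathcal J(0)=0$ and $\mathcal J'(0)=1$. Then $J=\det\mathcal J$, and $S=\mathcal J'\mathcal J^{-1}$ is the Hessian of $d(x,\cdot)$ on the normal space.

The function $d(x,\cdot)+d(\gamma_v(c),\cdot)$ is minimal along $\gamma_v|_{[0,c]}$. Hessian comparison for its two summands gives $-C/(c-s)\le S\le C$. Since $|\mathcal Jw|+|\mathcal J'w|\ge\kappa|w|$, we obtain
$$\|\mathcal J(s)^{-1}\|\le\frac{C}{c-s},\qquad \|\mathcal J(t)\mathcal J(s)^{-1}\|\le C\quad(s\le t\le c).$$
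Consequently, for $s\le t\le c$,
$$J(v,s)\ge\kappa(c-s)^{n-1},\qquad J(v,t)\le CJ(v,s),\qquad |\nabla J(v,t)|\le C\|\operatorname{adj}\mathcal J(t)\|\le\frac{CJ(v,s)}{c-s}.$$
Here $\nabla$ is taken on $SM\times\mathbb R$. Because $c$ is Lipschitz, these bounds give $|W_f|\le C(c-s)J$ and $|\nabla W_f|\le CJ$. Therefore $|W_f/J|\le C(c-s)$ and $|\nabla(W_f/J)|\le C$.

The map $(v,s)\mapsto(x,z)$ has bounded differential and Jacobian $J$. It follows that
$$|\nabla_{x,z}K|\le C/J. \tag{4.3}$$
Moreover, $K$ extends continuously by zero to the cut locus, and the right side of (4.3) is integrable. So $K$ is $W^{1,1}$ away from the diagonal. Finally, for fixed $x$,
$$\int_{\{d\ge\delta,\ J<\eta\}}\frac{d\mu(z)}{J}=\big|\{(v,s):\delta\le s<c(v),\ J<\eta\}\big|\le C\eta^{1/(n-1)} .$$
Since $J$ is symmetric in $(x,z)$, Schur's test shows that the kernel $J^{-1}\mathbf 1_{\{d\ge\delta,\,J<\eta\}}$ has norm at most $C\eta^{1/(n-1)}$ on $L^2$.

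*Step 2: the model at the diagonal.* Take a partition of unity $\zeta_a(x)$ subordinate to a finite atlas. In a chart write $z=x+r\theta$, with $\theta\in S^{n-1}$ and $r$ small. With respect to $dz$, the kernel is
$$r^{1-n}\Omega(x,\theta,r),\qquad \Omega=b\,W_f(v,s),$$
where $b$, $v$ and $s$ are $C^2$ functions of $(x,\theta,r)$ up to $r=0$. Thus $\Omega$ is a $C^{1,1}$ function of $(x,\theta,r)$ and $c(v)$. By Proposition 2.2, $\Omega$ is Lipschitz, and $\Delta_\theta\Omega(x,\cdot,r)$ is a measure of uniformly bounded mass. We will apply to differences of such functions the inequality
$$\|\nabla u\|_{L^2(S^{n-1})}^2\le\|u\|_\infty\,|\Delta u|(S^{n-1}). \tag{4.4}$$

By the Cauchy–Schwarz and Minkowski inequalities, a kernel $\mathsf k$ and its absolute value have norm on $L^2$ at most
$$C\int_0^\infty\sup_x\|\mathsf k(x,x+r\,\cdot)\|_{L^2(S^{n-1})}\,r^{n-1}\,dr. \tag{4.5}$$
We also use the theorem of Calderón and Zygmund [CZ]. It states that a principal value kernel $r^{-n}\Gamma(x,\theta)$, with $\Gamma(x,\cdot)$ of mean zero, has norm at most $C\sup_x\|\Gamma(x,\cdot)\|_{L^2(S^{n-1})}$ on $L^2(\mathbb R^n)$.

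Fix a smooth cutoff $\beta(r)$ of small support that equals one near zero. For a Lipschitz function $\Xi(x,\theta)$, let $N_\Xi$ have kernel $\zeta_a(x)\beta(r)r^{1-n}\Xi(x,\theta)$, and put $|\Xi|_*=\sup_x\|\Xi(x,\cdot)\|_{H^1(S^{n-1})}$. The distributional $z$-gradient of $r^{1-n}\Xi$ is a principal value kernel of the above type, plus $O(|\Xi|_*)$ times a Dirac mass. The terms created by $\beta$ are controlled by (4.5). Writing $h=h_0+\sum_l\partial_lh_l$ with $h_l\in L^2$, we get
$$\|N_\Xi\|_{H^{-1}\to L^2}\le C|\Xi|_* .$$
Differentiating $N_\Xi h$ in $x$ produces the same singular integral, plus a kernel of size $O(r^{1-n})$, which is compact on $L^2$. So $N_\Xi:L^2\to H^1$ is bounded, with essential norm at most $C|\Xi|_*$.

For smooth $\Xi$, the operator $N_\Xi$ is classical of order $-1$. Its principal symbol is
$$H\mapsto i\zeta_a(x)\int_{S^{n-1}}\frac{\Xi(x,\theta)\cdot H}{\xi(\theta)+i0}\,d\theta ,$$
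an expression that is continuous for the norm $|\cdot|_*$.

Let $T_0$ be the sum over the charts of the operators $N_\Xi$ with $\Xi=\Omega(\cdot,\cdot,0)$. Its symbols add up to $\sigma_f$. Indeed, freezing (4.1) at $x$ and inserting $h=He^{i\xi(z-x)}$ gives $\sigma_f$, because $\int_0^\infty e^{ist}ds=i/(t+i0)$. By (4.4), the map $x\mapsto\Omega(x,\cdot,0)$ is continuous into $H^1(S^{n-1})$. Hence it is a $|\cdot|_*$-limit of smooth functions. Also by (4.4), it converges in $|\cdot|_*$ under the hypotheses of (3). All three assertions therefore hold for $T_0$.

*Step 3: the remainder.* Let $K_1$ be the kernel of $T_f-T_0$. Near the diagonal it is a sum of terms
$$\zeta_a(x)\,r^{1-n}\big(\Omega(x,\theta,r)-\Omega(x,\theta,0)\big).$$
The difference in brackets is $O(r)$. By (4.4), it is $O(r^{1/2})$ in $H^1(S^{n-1})$. So the gradient of each term has $L^2(S^{n-1})$ norm $O(r^{1/2-n})$. By (4.5), the region $r<\delta$ contributes $O(\delta^{1/2})$ to the operator norm.

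Together with Step 1, this shows that $K_1\in W^{1,1}(M\times M)$. It also shows that each of $K_1$, $\nabla_xK_1$ and $\nabla_zK_1$ is a bounded kernel plus a kernel whose absolute value has arbitrarily small operator norm, uniformly in $(g,f)$. These three kernels are therefore compact on $L^2$. Thus $T_f-T_0$ is compact for both pairs of spaces, and (1) and (2) follow.

For (3), consider a compact set of regular pairs of $g$. There the kernels $K$ of $(g_j,f_j)$ converge uniformly, and their Hessians are measures of bounded mass by Proposition 2.2. So their gradients converge in measure. Hence $K_1$ and $\nabla_zK_1$ converge in measure on $M\times M$. The uniform decomposition above turns this into convergence in operator norm. ∎

### 4.2. Nondegenerate Metrics

Let $\mathcal E$ be the linear span of all the $\alpha_i$.

**Definition 4.2.** A smooth metric $g$ is *nondegenerate* if it satisfies the following two conditions.

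- **(N1)** For every $\omega\in\Sigma$ there is $f\in\mathcal E$ with $A_{g,\omega}(f)\ne0$.
- **(N2)** If $h\in L^2$ and $T_fh=0$ for all $f\in\mathcal E$, then $h=0$.

**Proposition 4.3.** *Let $g$ be nondegenerate. There are $k_1$ and $C_1$ such that, for every choice of eigenfunctions, the symbol $(\sigma_{\alpha_i})_{i\le k_1}$ is injective and*
$$\|h\|_{H^{-1}}\le C_1\sum_{i\le k_1}\|T_{\alpha_i}h\|_{L^2}. \tag{4.6}$$

*Proof.* By (N1) and compactness of $\Sigma$, the continuous symbol $\sigma$ of $\mathbf T=(T_{\alpha_i})_{i\le k}$ is injective for some $k$. Choose a classical operator $B$ of order one whose principal symbol $b$ satisfies $\|b\sigma-1\|<1/2$.

The essential norm of a classical operator of order zero is the supremum of the norm of its principal symbol [KN]. By Proposition 4.1(2), $B\mathbf T-1$ therefore has essential norm less than one on both $H^{-1}$ and $L^2$. So $B\mathbf T$ is Fredholm of index zero on both spaces.

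In passing from $L^2$ to $H^{-1}$, the kernel can only grow. The cokernel can only shrink, since $L^2$ is dense. As the indices agree, so do the kernels. Thus $\mathbf T:H^{-1}\to L^2$ has closed range, and its kernel is a finite-dimensional subspace of $L^2$.

By (N2), finitely many further eigenfunctions remove this kernel, which gives (4.6). Increase $k_1$ until $|\lambda_{k_1}|>|\lambda_{k_1+1}|$. Then any two choices of $\phi_1,\dots,\phi_{k_1}$ differ by an orthogonal matrix, so $C_1$ can be chosen uniformly. ∎

**Example 4.4.** The round sphere is nondegenerate. Its distance is $\pi/2-\arcsin\langle x,y\rangle$, and the odd Taylor coefficients of $\arcsin$ are positive. Hence $\mathcal E$ contains every odd polynomial.

For (N1), extend $\xi$ and $H$ by orthogonal projection onto $T_xS^n$, and take $f(y)=\xi(y)\overline{H(y,y)}$. Then $A_{g,\omega}(f)$ is a positive multiple of $\int|H(v,v)|^2dv$.

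For (N2), the hypothesis forces $Ih(x,-y)=Ih(x,y)$. On almost every great circle, the function $u=h(\dot\gamma,\dot\gamma)$ then satisfies $\int_a^{a+s}u=\int_{a+s-\pi}^au$ for $0<s<\pi$. Applying $\partial_a-\partial_s$ gives $-u(a)=u(a)$, so $h=0$.

## 5. Genericity

**Theorem 5.1.** *On every closed manifold, the nondegenerate metrics are open and dense in the $C^\infty$ topology.*

All metrics in this section are smooth. We never show that $D$ is injective, and it is not injective on the sphere. The two conditions are treated directly.

**Lemma 5.2.** *Condition (N2) holds on a residual set of metrics.*

*Proof.* Fix a smooth measure $\mu_0$. Let $\tilde D_g$ be the self-adjoint operator on $L^2(\mu_0)$ with kernel $d_g$, and let $Q_g$ be the orthogonal projection onto its null space. For each $u$, the function
$$g\mapsto\|Q_gu\|^2=\inf_w\|u-\tilde D_gw\|^2$$
is upper semicontinuous, and so is continuous at each point of a residual set. Use a countable dense set of functions $u$, and polarize. We obtain a residual set of metrics at which $Q_g$ is weakly continuous, and hence strongly continuous, since it is a projection.

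Let $g$ be in this set, let $u,u'\in\ker\tilde D_g$, and let $h$ be smooth. Then
$$\big\langle(\tilde D_{g+th}-\tilde D_g)u,\ Q_{g+th}u'\big\rangle=0 .$$
Dividing by $t$ and letting $t\to0$ gives $\iint Ih\cdot u\otimes u'\,d\mu_0\,d\mu_0=0$. In terms of $\mu_g$, this says that $Ih$ is orthogonal to $\ker D\otimes\ker D$. By continuity of $I$, the same holds for every $h\in L^2$.

Suppose now that $T_fh=0$ for all $f\in\mathcal E$. The symmetric function $Ih$ is then also orthogonal to $L^2\otimes\mathcal E$ and to $\mathcal E\otimes L^2$. Thus $Ih=0$, and so $h=0$. ∎

We turn to (N1). If $\|u\|_\infty\le a\le b$ and $u$ is $b$-Lipschitz on $S^{n-1}$, pairing each point with its reflection in $\{v_1=0\}$ gives
$$\Big|\int_{S^{n-1}}\frac{u(v)}{v_1+i0}\,dv\Big|\le Ca\log(2b/a). \tag{5.1}$$
For a smooth signed measure $\varphi$, put
$$D_g\varphi=\int d_g(\cdot,z)\,\varphi(dz),\qquad T_\varphi h=\int Ih(\cdot,z)\,\varphi(dz),\qquad Z_\varphi(g,\omega)=A_{g,\omega}(D_g\varphi).$$
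By Lemma 3.2(3), $D_g\varphi$ is a $C^1$ limit of elements of $\mathcal E$. So (N1) holds exactly when, for each $\omega$, some $Z_\varphi(g,\omega)$ is nonzero.

Work in an orthonormal frame adapted to $\xi$. Corollary 2.3 and (5.1) give
$$|Z_\varphi(g,\omega)-Z_\varphi(g',\omega')|\le Ct\log(2/t)\quad\text{if}\quad\|g-g'\|_{C^6}+\operatorname{dist}(\omega,\omega')\le t\le1. \tag{5.2}$$
In particular (N1) is an open condition.

The function $Z_\varphi$ need not be differentiable in $g$, because the cut time moves. We therefore use perturbations that fix the cut time at $x$. Let $\pi_{g,x}=g-dr\otimes dr$, where $r=d_g(x,\cdot)$. Call a smooth real function $\chi$ *admissible at $x$* if its support lies in $\{0<r<\rho_0\}$, where $\rho_0$ is half the injectivity radius. Define
$$B_{g,\omega}(\varphi,\chi)=A_{g,\omega}\Big(T_\varphi(\chi\pi_{g,x})+\frac{n-1}{2}\chi\,D_g\varphi\Big).$$

**Lemma 5.3.** *Let $\chi_1,\dots,\chi_N$ be admissible, and put $g^\tau=g+\sum_l\tau_l\chi_l\pi_{g,x}$ for small $\tau\in\mathbb R^N$. Then*
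$$Z_\varphi(g^\tau,\omega)-Z_\varphi(g,\omega)=\sum_l\tau_lB_{g,\omega}(\varphi,\chi_l)+o(|\tau|).$$
*The coefficients are continuous in $(g,\omega)$, and the remainder is locally uniform in $(g,\omega)$.*

*Proof.* The function $r$ is still 1-Lipschitz for $g^\tau$, and radial curves keep their lengths. So the minimizing geodesics from $x$ and their cut times are unchanged. The volume form is multiplied by $(1+\tau\cdot\chi)^{(n-1)/2}$. Hence the left side equals
$$A_{g,\omega}\big((1+\tau\cdot\chi)^{(n-1)/2}D_{g^\tau}\varphi-D_g\varphi\big).$$
By (4.1) and Corollary 2.3,
$$\|T_fh\|_{\rm Lip}\le C\|h\|_{C^1}\|f\|_{\rm Lip}, \tag{5.3}$$
and $T_fh$ depends continuously on $(g,h,f)$ in the uniform norm. By (4.2), the argument of $A_{g,\omega}$ therefore differs from its linear part by a function of uniform norm $o(|\tau|)$ and Lipschitz norm $O(|\tau|)$. All the assertions now follow from (5.1). ∎

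**Lemma 5.4.** *For every $(g,\omega)$ and $N$, there are $\varphi_1,\dots,\varphi_N$ and admissible $\chi_1,\dots,\chi_N$ such that the matrix $B_{g,\omega}(\varphi_i,\chi_l)$ is invertible.*

*Proof.* Use normal coordinates at $x$. For $\varphi,\chi\in C_c^\infty(\mathbb R^n\setminus0)$, put $\varphi_\rho=\rho^{-n}\varphi(z/\rho)\,dz$ and $\chi_\rho=\chi(z/\rho)$. We compute the limit of $\rho^{-1}B_{g,\omega}(\varphi_\rho,\chi_\rho)$ as $\rho\to0$.

The function $u=\chi_\rho D_g\varphi_\rho$ has size $O(\rho)$, has bounded Lipschitz norm, and is supported in $B(x,C\rho)$. So $W_u=O(\rho^{n+1})$ on $S_xM$, and its contribution vanishes in the limit by (5.1).

The function $u_\rho=\rho^{-1}T_{\varphi_\rho}(\chi_\rho\pi_{g,x})$ is uniformly bounded. By (5.3), its Lipschitz norm is $O(\rho^{-n-3})$. Suppose that $\sqrt\rho\le s\le c(v)-\sqrt\rho$. By Lemma 2.1(2), the minimizing geodesics from $B(x,C\rho)$ to $\gamma_v(s)$ start within $C\rho^{1/4}$ of $v$. After rescaling by $1/\rho$, this gives $u_\rho(\gamma_v(s))=a(v)+O(\rho^{1/4})$, where
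$$a(v)=\frac12\int\varphi(z)\int_0^\infty\chi(z+tv)\sin^2\angle(z+tv,v)\,dt\,dz .$$
Hence $W_{u_\rho}=aW_1+O(\rho^{1/4})$ on $S_xM$. By (5.1), the limit we seek is
$$B_0(\varphi,\chi)=\int_{S_xM}\frac{H(v,v)}{\xi(v)+i0}\,W_1(v)\,a(v)\,dv .$$

On the set where $\xi(z'-z)\ne0$, the bilinear form $B_0$ has the continuous kernel
$$\frac{H(v,v)\,W_1(v)\sin^2\angle(z',v)}{2\,\xi(v)\,|z'-z|^{n-1}},\qquad v=\frac{z'-z}{|z'-z|}.$$
Choose a unit vector $v$ with $\xi(v)H(v,v)\ne0$. Choose points $z_1,\dots,z_N\notin\mathbb Rv$ with distinct values $\xi(z_i)$, and put $z_l'=z_l+tv$. As $t\to0^+$, the kernel blows up at the pairs $(z_i,z_i')$ and stays bounded at $(z_i,z_l')$ for $i\ne l$. So these values form an invertible matrix for small $t$. Take $\varphi_i$ and $\chi_l$ close to the Dirac masses at $z_i$ and $z_l'$, and then take $\rho$ small. ∎

**Lemma 5.5.** *Condition (N1) holds on a dense set of metrics.*

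*Proof.* Fix $g_0$. Put $p=\dim\Sigma$ and $N=4p+1$. By Lemmas 5.3 and 5.4, we can cover $\Sigma$ by finitely many open sets $\Sigma_a$, each with its own $\varphi_{a,i}$ and $\chi_{a,l}$, with the following property. Write $Z^a=(Z_{\varphi_{a,i}})_{i\le N}$. For $\omega\in\Sigma_a$, for $g$ near $g_0$ and for small $\tau$,
$$\Big|Z^a\Big(g+\sum_l\tau_l\chi_{a,l}\pi_{g,x},\,\omega\Big)-Z^a(g,\omega)\Big|\ge\kappa|\tau| . \tag{5.4}$$
We may assume that the $\chi_{a,l}$ are admissible at all the base points of $\overline{\Sigma_a}$.

Let $\delta$ be small, and put $r=1/\log^2(1/\delta)$. Cover $\Sigma$ by $Q\le Cr^{-p}$ sets $\Sigma'_b$ of diameter at most $r$, each contained in some $\Sigma_{a(b)}$. Let $x_b$ be the base point of an element of $\Sigma'_b$. Consider
$$g_t=g_0+\sum_{b,l}t_{b,l}\,\chi_{a(b),l}\,\pi_{g_0,x_b},$$
where the $t_{b,l}$ are independent and uniform in $[-\delta,\delta]$. Every $C^j$ norm of $g_t-g_0$ is $O(\delta Q)$, and $\delta Q=o(r)$.

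Fix $\omega\in\Sigma'_b$ and write $a=a(b)$. Suppose that $t$ and $t'$ differ only in the block $b$, by a vector $\tau$ with $|\tau|\ge\delta^2$. The metric $g_{t'}$ is within $Cr|\tau|$ of $g_t+\sum_l\tau_l\chi_{a,l}\pi_{g_t,x}$ in $C^6$. By (5.2) and (5.4), for small $\delta$,
$$|Z^a(g_{t'},\omega)-Z^a(g_t,\omega)|\ge\kappa|\tau|-Cr|\tau|\log(1/\delta)>2\delta^3 .$$
So, once the other blocks are fixed, the values of the block $b$ for which $|Z^a(g_t,\omega)|\le\delta^3$ form a set of diameter at most $\delta^2$. This event has probability at most $\delta^N$.

Choose a $\delta^4$-net of at most $C\delta^{-4p}$ points in each $\Sigma'_b$. With probability at least $1-CQ\delta>0$, we have $|Z^{a(b)}(g_t,\cdot)|>\delta^3$ on the net of $\Sigma'_b$, for every $b$. By (5.2), $Z^{a(b)}(g_t,\cdot)$ then has no zero on $\Sigma'_b$. Such a metric $g_t$ satisfies (N1), and it tends to $g_0$ as $\delta\to0$. ∎

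*Proof of Theorem 5.1.* Condition (N1) is open and dense, and (N2) is residual. So nondegenerate metrics are dense.

Let $g$ be nondegenerate and let $g_j\to g$. Pass to a subsequence as in Lemma 3.2(4). By Proposition 4.1(3), the estimate (4.6) holds for $g_j$ with a larger constant once $j$ is large. This gives (N2) for $g_j$, and (N1) is open. Hence nondegeneracy is an open condition. ∎

## 6. Inverse Results

**Theorem 6.1.** *Let $(M,g_0)$ be nondegenerate and put $\nu=m/(m+1+n/2)$. There are $k_0$, $\delta>0$ and $C$, depending only on $g_0$ and $\mathcal M$, such that*
$$d_{GH}(X,Y)\le C\,d_H\big(\Phi_k(X),\Phi_k(Y)\big)^\nu$$
*for all $k\ge k_0$ and all $X,Y\in\mathcal M$ with $d_{GH}(X,M)\le\delta$.*

The image of $\Phi_k$ records neither the eigenvalues nor the measure. What we can use is the identity $R_k\alpha_i=0$, which involves only $g$ and $\alpha=(\alpha_1,\dots,\alpha_k)$. It reads $\mathcal F(g,\alpha)=0$, where
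$$\mathcal F_i(g,\alpha)(x)=\int\Big(d_g(x,y)-\sum_{l\le k}\alpha_l(x)\alpha_l(y)\Big)\alpha_i(y)\,d\mu_g(y),\qquad i\le k.$$
Let $\alpha^0$ be the first $k$ coordinates of $g_0$, for some choice of eigenfunctions. With all operators and integrals taken for $g_0$, define
$$\mathcal L_i(h,\dot\alpha)=T_{\alpha_i^0}h+R_k\big(\dot\alpha_i+\tfrac12\alpha^0_i\operatorname{tr}h\big)-\sum_{l\le k}\Big(\dot\alpha_l\int\alpha^0_l\alpha^0_i\,d\mu+\alpha^0_l\int\dot\alpha_l\alpha^0_i\,d\mu\Big).$$
By duality, $\|R_k\|_{H^{-1}\to L^2}=\|R_k\|_{L^2\to H^1}$. So $\mathcal L$ is bounded from $H^{-1}\times L^2$ to $L^2$. We write $L_V$ for the Lie derivative along a vector field $V$.

**Lemma 6.2.** *Let $(g,\alpha)$ and $(g',\alpha')$ tend to $(g_0,\alpha^0)$ in $C^6\times C^1$, with $\alpha$ bounded in $C^{1,1}$. Then, in $L^2$,*
$$\mathcal F(g',\alpha')-\mathcal F(g,\alpha)=\mathcal L(g'-g,\alpha'-\alpha)+o\big(\|g'-g\|_{H^{-1}}+\|\alpha'-\alpha\|_{L^2}\big).$$
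*Moreover, $\mathcal L(L_Vg_0,V\alpha^0)=0$ for every vector field $V\in L^2$.*

*Proof.* Put $h=g'-g$. Let $G$ and $G'$ be the finite rank kernels built from $\alpha$ and $\alpha'$. The difference of the $i$th components is
$$\int(d'-d)\alpha_i\,d\mu+\int(d'-G')\alpha_i'\,(d\mu'-d\mu)+\int(d'-G')(\alpha_i'-\alpha_i)\,d\mu-\int(G'-G)\alpha_i\,d\mu .$$
By (4.2) and Proposition 4.1(3), the first term is $T_{\alpha_i^0}h+o(\|h\|_{H^{-1}})$.

In the second term, $d\mu'-d\mu=\langle b,h\rangle\,d\mu_{g_0}$, where $b\to g_0/2$ in $C^1$. The operator with kernel $d'-G'$ tends to $R_k$ in norm from $H^{-1}$ to $L^2$, by Lemma 3.2(1) and duality. So this term is $\frac12R_k(\alpha_i^0\operatorname{tr}h)+o(\|h\|_{H^{-1}})$.

The last two terms are linear in $\alpha'-\alpha$, with uniformly convergent coefficients. This proves the expansion.

If $V$ is smooth with flow $\psi_t$, then $\mathcal F(\psi_t^*g_0,\psi_t^*\alpha^0)=0$. Differentiating by means of the expansion gives $\mathcal L(L_Vg_0,V\alpha^0)=0$. This extends to $V\in L^2$ by continuity. ∎

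The next lemma is the standard slice construction [Eb], [CDS]. Here $\operatorname{div}$ refers to $g_0$.

**Lemma 6.3.**

1. *If $g_j\to g_0$ in $C^{m+1}$, there are diffeomorphisms $\psi_j\to\mathrm{id}$ in $C^{m+1}$ with $\operatorname{div}(\psi_j^*g_j)=0$ for large $j$.*
2. *If $\operatorname{div}h=0$ and $V$ is $L^2$-orthogonal to the Killing fields of $g_0$, then $\|h\|_{H^{-1}}+\|V\|_{L^2}\le C\|h+L_Vg_0\|_{H^{-1}}$.*

*Proof.* The operator $V\mapsto\operatorname{div}L_Vg_0$ is elliptic and self-adjoint, and its kernel consists of the Killing fields. So $\|V\|_{L^2}\le C\|\operatorname{div}(h+L_Vg_0)\|_{H^{-2}}$, which gives (2).

For (1), let $\psi=\exp U$ with $U\in C^{m+1,1/2}$ orthogonal to the Killing fields. The expression $\operatorname{div}_{\psi^*g_0}g$ depends smoothly on $U$ and on $g\in C^{m,1/2}$. Its derivative in $U$ at $(0,g_0)$ is $-\operatorname{div}L_Ug_0$. By the implicit function theorem, we can choose a small $U$ for which it is dual to a Killing field $\mathsf K$ of $g_0$. Integration by parts shows that it pairs to zero with $\psi^*\mathsf K$, which is a Killing field of $\psi^*g_0$. Since $\psi$ is near the identity, this forces $\mathsf K=0$. Take $\psi_j=\psi^{-1}$. ∎

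*Proof of Theorem 6.1.* Suppose not. Then there are $X_j,Y_j\in\mathcal M$ and $k_j\to\infty$ such that $X_j\to M$ and
$$d_{GH}(X_j,Y_j)>j\,\epsilon_j^\nu,\qquad \epsilon_j=d_H(\Phi_{k_j}(X_j),\Phi_{k_j}(Y_j)). \tag{6.1}$$
In particular $\epsilon_j\to0$, and $X_j$ is not isometric to $Y_j$. Dropping coordinates does not increase $d_H$. We pass to subsequences freely.

*Step 1: both sequences converge to $M$.* An isometry between $C^{m+1}$ metrics is of class $C^{m+2}$ [CH]. By compactness we may thus write $X_j=(M,g_j)$ and $Y_j=(M',g_j')$, with $g_j\to g_0$ and $g_j'\to g'$ in $C^{m+1}$. By Lemma 3.2(4), the coordinates converge as well. In the limit, $\Phi_k(M)=\Phi_k'(M')$ for every $k$.

By Theorem 3.1, $\Psi=(\Phi'_k)^{-1}\circ\Phi_k$ is a $C^1$ diffeomorphism for large $k$, and it does not depend on $k$. We have $G_k(x,y)=G_k'(\Psi x,\Psi y)$, and the two sides converge in $L^2$ to the two distance functions. So $\Psi$ is an isometry.

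Identify $M'$ with $M$ by $\Psi$, and apply Lemma 6.3(1) to both sequences. We may now assume that $g_j,g_j'\to g_0$ in $C^m$ and that $\operatorname{div}g_j=\operatorname{div}g_j'=0$. The coordinates of both metrics converge in $C^1$ to the same coordinates $\alpha^0_i$ of $g_0$.

*Step 2: fixing the dimension.* Take $k_1$ and $C_1$ from Proposition 4.3. By Theorem 3.1 and Lemma 3.2(3), we can fix $k\ge k_1$ such that $\alpha^0=(\alpha^0_i)_{i\le k}$ is injective on $M$ and
$$C_1\sum_{i\le k_1}\|R_k(\alpha_i^0\operatorname{tr}h)\|_{L^2}\le\|h\|_{H^{-1}}\qquad\text{for all }h. \tag{6.2}$$
Let $\alpha^{(j)}$ and $\alpha'^{(j)}$ denote the first $k$ coordinates of $g_j$ and $g_j'$.

*Step 3: matching the images.* Choose Borel maps $F_j:M\to M$ with
$$|\alpha'^{(j)}\circ F_j-\alpha^{(j)}|\le\epsilon_j .$$
Since $\alpha^0$ is injective, $F_j\to\mathrm{id}$ uniformly.

Let $\psi_j$ minimize $\int d_{g_0}(x,\psi^{-1}F_j(x))^2\,d\mu$ over the compact group of isometries $\psi$ of $g_0$. Then $\psi_j\to\mathrm{id}$. Replace $g_j'$ and $\alpha'^{(j)}$ by their pullbacks under $\psi_j$, and replace $F_j$ by $\psi_j^{-1}F_j$. All the properties above are preserved.

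Write $F_j(x)=\exp_xV_j(x)$, using $g_0$. A Killing field has constant inner product with the velocity of a geodesic. The first variation formula therefore shows that $V_j$ is orthogonal to the Killing fields. Put
$$h_j=g_j'-g_j,\qquad \hat h_j=h_j+L_{V_j}g_0,\qquad \eta_j=\|h_j\|_{H^{-1}}+\|V_j\|_{L^2}>0 .$$
By Lemma 6.3(2), $\eta_j\le C\|\hat h_j\|_{H^{-1}}$.

*Step 4: the bound $\eta_j=O(\epsilon_j)$.* If this fails, we may assume that $\epsilon_j=o(\eta_j)$. The coordinates converge in $C^1$ and $V_j\to0$ uniformly. Hence $\alpha'^{(j)}\circ F_j-\alpha'^{(j)}=V_j\alpha^0+o(|V_j|)$ uniformly, and so
$$\alpha'^{(j)}-\alpha^{(j)}=-V_j\alpha^0+o(\eta_j)\quad\text{in }L^2 .$$
Both pairs $(g_j,\alpha^{(j)})$ and $(g_j',\alpha'^{(j)})$ are zeros of $\mathcal F$. Lemma 6.2 gives $\mathcal L(h_j,-V_j\alpha^0)=o(\eta_j)$. Adding $\mathcal L(L_{V_j}g_0,V_j\alpha^0)=0$, we get $\mathcal L(\hat h_j,0)=o(\eta_j)$. That is,
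$$T_{\alpha^0_i}\hat h_j+\tfrac12R_k(\alpha_i^0\operatorname{tr}\hat h_j)=o(\eta_j),\qquad i\le k .$$
By (4.6) and (6.2),
$$\|\hat h_j\|_{H^{-1}}\le\tfrac12\|\hat h_j\|_{H^{-1}}+o(\eta_j).$$
This contradicts the last inequality of Step 3.

*Step 5: interpolation.* Mollify at a small scale $r$, using a kernel whose moments of orders $1,\dots,m-1$ vanish. This gives
$$\|h_j\|_\infty\le Cr^m\|h_j\|_{C^m}+Cr^{-1-n/2}\|h_j\|_{H^{-1}} .$$
The $C^m$ norms are bounded, and $\|h_j\|_{H^{-1}}\le C\epsilon_j$ by Step 4. Optimizing in $r$ yields
$$d_{GH}(X_j,Y_j)\le C\|h_j\|_\infty\le C\epsilon_j^\nu,$$
which contradicts (6.1). ∎

**Remark 6.4.** No such theorem holds for general metric measure spaces. Take $N>2k+1$ points with uniform measure, strict triangle inequalities and $|\lambda_k|>|\lambda_{k+1}|$. The symmetric matrices with zero diagonal that annihilate $\phi_1,\dots,\phi_k$ form a space of dimension at least $N(N-1)/2-kN>0$. Adding small elements of this space to the distance matrix produces infinitely many non-isometric spaces with the same $\Phi_k$.

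## 7. The Intrinsic PHT/ECT

Regard $\Phi_k$ as a map to $\mathbb R^{2k}$. The transforms of [MOS, §8] are defined on unit vectors $u\in\mathbb R^{2k}$. The transform e-PKT$_k$ records the sublevel set persistence diagram of $\langle u,\cdot\rangle$ on $\Phi_k(X)$, and i-PKT$_k$ records that of $\langle u,\Phi_k\rangle$ on $X$. The transforms e-EKT$_k$ and i-EKT$_k$ record the corresponding Euler curves, as functions defined almost everywhere.

**Theorem 7.1.** *Let $M\in\mathcal M$ be nondegenerate. There is $k_0$ with the following property. If $k\ge k_0$ and $Y\in\mathcal M$, and any one of e-PKT$_k$, i-PKT$_k$, e-EKT$_k$, i-EKT$_k$ agrees for $M$ and $Y$, then $Y$ is isometric to $M$.*

In place of definability we use the following result. A compact set $A\subset\mathbb R^N$ of positive reach has a normal cycle, given by integration over its unit normal bundle [Za]. By Fu's uniqueness theorem, this cycle is determined by the numbers
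$$\chi\big(A\cap\{\langle u,\cdot\rangle\le t\}\big)\quad\text{for almost all }(u,t)\in S^{N-1}\times\mathbb R. \tag{7.1}$$
See [Fu, Theorem 3.2], and [PR, Definition 4.2 and Remark 4.3] for this formulation.

*Proof of Theorem 7.1.* Take $k_0$ large enough for Theorems 3.1 and 6.1, and put $N=2k$. Both maps $\Phi_k$ are embeddings, so the intrinsic and embedded transforms coincide. Each image $A$ is a closed $C^{1,1}$ submanifold of $\mathbb R^N$, and therefore has positive reach [Fe, Theorem 4.18].

The unit normal bundle of $A$ is a compact Lipschitz manifold of dimension $N-1$. Its image under $(x,u)\mapsto(u,\langle u,x\rangle)$ is thus a closed null set in $S^{N-1}\times\mathbb R$. Outside this set, $t$ is a regular value of $\langle u,\cdot\rangle$ on $A$. The sublevel set is then a compact manifold with boundary, and its homology is locally constant in $t$. Its Betti numbers count the bars that contain $t$. So each of the four transforms determines (7.1).

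The two images therefore have the same normal cycle. The support of that cycle projects onto $A$, so $\Phi_k(M)=\Phi_k(Y)$. Theorem 6.1 with $X=M$ completes the proof. ∎

## 8. Conclusion

For a generic closed Riemannian manifold, truncating the distance kernel embedding at a sufficiently large finite dimension loses no information, and neither does passing to its topological transforms. The following questions are not settled here.

- Is every smooth metric nondegenerate? We know no counterexample, and a positive answer would remove the genericity hypothesis from Theorems 6.1 and 7.1.
- Can the bounds on derivatives of curvature be dropped for the competitor $Y$?
- How large must $k_0$ be? Our proof uses compactness and gives no explicit bound.
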